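\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\D}{\mathsf D}
\newcommand{\N}{\mathsf N}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}_c}

\title{Sobolev $W_p^1$-extension by one operator for a range of $p$:\\ the sharp thickness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $S\subset\R^n$ be an arbitrary nonempty closed set and let $I\subset(1,\infty)$ be an open interval. We find a necessary and sufficient condition for the existence of a single linear extension operator that is bounded from $W_p^1(\R^n)|_S$ to $W_p^1(\R^n)$ for all $p\in I$. The condition compares Hausdorff contents of $S$ in two different dimensions. When it holds, we describe the trace spaces intrinsically by a Calder\'on-type maximal function. The $d$-thick sets treated by Tyulenev and Vodop'yanov form the case in which the smaller dimension is zero. We also prove a converse to their theorem: for $1<p\le n<q<\infty$, one operator serves both $W_p^1$ and $W_q^1$ if and only if $S$ is $d$-thick for some $d>n-p$.

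\section{Introduction}

Whitney's construction \cite{W} extends Lipschitz functions from any closed set $S\subset\R^n$. Shvartsman \cite{Sh} showed that it also gives almost optimal extensions in $W_p^1(\R^n)$ for every $p>n$. For $p\le n$ the values at single points carry no information, and the geometry of $S$ comes into play. Tyulenev and Vodop'yanov \cite[Theorem 1.1]{TV} described the traces on a closed $d$-thick set for $p>\max\{1,n-d\}$ and constructed a linear extension operator. Like Whitney's operator, it is \emph{the same for all these $p$}.

Such an operator preserves all the integrability of the data at once, and it allows one to interpolate between trace spaces. In this paper we determine all closed sets and all open intervals of exponents for which such an operator exists.

\subsection{Main results}

Write $\D F:=(F,\nabla F)$ and equip $W_p^1=W_p^1(\R^n)$, $1<p<\infty$, with the norm $\|F\|_{1,p}:=\|\,|\D F|\,\|_{L_p}$. The abbreviation $p$-q.e.\ means outside a set of zero Sobolev $p$-capacity; for $p>n$ it means everywhere. A function $F\in W_p^1$ has Lebesgue points $p$-q.e., and we always use its Lebesgue values. The \emph{trace space} $W_p^1|_S$ consists of the restrictions $F|_S$, identified when they agree $p$-q.e., with the norm
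\[
\|f\|_{p,S}:=\inf\{\|F\|_{1,p}: F=f\ \text{$p$-q.e. on }S\}.
\]
Let $\Lip(S)$ be the space of compactly supported Lipschitz functions on $S$.

\begin{Def}
Let $I\subset(1,\infty)$. A \emph{common extension operator for $I$} is a linear map $\Ext$ on $\Lip(S)$ such that, for all $p\in I$ and $f\in\Lip(S)$,
\[
\Ext f\in W_p^1,\qquad \Ext f=f\ \text{$p$-q.e. on }S,\qquad \|\Ext f\|_{1,p}\le C_p\|f\|_{p,S}.
\]
\end{Def}

By density, such a map extends to a bounded right inverse of the trace operator on each space $W_p^1|_S$, $p\in I$.

\medskip
\textbf{Problem.} \emph{For which closed sets $S$ and open intervals $I$ is there a common extension operator? What are the trace spaces in that case?}
\medskip

Let $Q(x,r)$ be the closed cube with center $x$ and side length $2r$. The Hausdorff content $\cH^d_\infty(E)$ is the infimum of $\sum r_j^d$ over all at most countable coverings of $E$ by cubes $Q(x_j,r_j)$. Put
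\[
\Theta_d(x,r):=r^{-d}\,\cH^d_\infty(S\cap Q(x,r)).
\]
The set $S$ is \emph{$d$-thick} if $\inf\{\Theta_d(x,r):x\in S,\ 0<r\le1\}>0$.

\begin{Def}
Let $0\le a\le b\le n$. We call $S$ \emph{$(a,b)$-thick} if for every $\varepsilon>0$ there is $\delta>0$ such that, for all $x\in\R^n$ and $r\in(0,1]$,
\[
\Theta_a(x,r)\ge\varepsilon\quad\Longrightarrow\quad\Theta_b(x,2r)\ge\delta .
\]
Set
\[
I(a,b):=\begin{cases}(\max\{1,n-b\},\,n-a),&a>0,\\ (\max\{1,n-b\},\,\infty),&a=0.\end{cases}
\]
An exponent $p\in(1,\infty)$ is \emph{critical} for $S$ if it lies in no interval $I(a,b)$ for which $S$ is $(a,b)$-thick. The set of critical exponents is denoted by $\Cr(S)$.
\end{Def}

Since $\Theta_0(x,r)=1$ whenever $Q(x,r)$ meets $S$, \emph{$(0,d)$-thickness is exactly $d$-thickness}. For $a>0$ the set may be arbitrarily thin at many locations and scales. Every set is $(0,0)$-thick, so $\Cr(S)$ is a relatively closed subset of $(1,n]$.

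\begin{Th}\label{Th1}
Let $S\subset\R^n$ be a nonempty closed set and let $I\subset(1,\infty)$ be an open interval. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a common extension operator for $I$.
\item[\rm(ii)] For all $p<q$ in $I$ there is $C$ such that each $f\in\Lip(S)$ agrees $q$-q.e.\ on $S$ with a function $F\in W_p^1\cap W_q^1$ satisfying $\|F\|_{1,p}\le C\|f\|_{p,S}$ and $\|F\|_{1,q}\le C\|f\|_{q,S}$.
\item[\rm(iii)] For all $p<s<q$ in $I$ there is $C$ such that
\begin{equation}\label{mult}
\|f\|_{s,S}\le C\|f\|_{p,S}^{1-\theta}\|f\|_{q,S}^{\theta}\quad\text{for all }f\in\Lip(S),\qquad\text{where }\frac1s=\frac{1-\theta}p+\frac\theta q .
\end{equation}
\item[\rm(iv)] $I\cap\Cr(S)=\emptyset$.
\end{enumerate}
\end{Th}

\begin{Th}\label{Th2}
Let $S\subset\R^n$ be a nonempty closed set and let $1<p<q<\infty$. If there is a common extension operator for $\{p,q\}$, then $[p,q)\cap\Cr(S)=\emptyset$. If $[p,q]\cap\Cr(S)=\emptyset$, then such an operator exists.

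In particular, for $p\le n<q$ a common extension operator for $\{p,q\}$ exists if and only if $S$ is $d$-thick for some $d>n-p$.
\end{Th}

Thus one operator serves each component of $(1,\infty)\setminus\Cr(S)$, and no operator serves exponents from two different components. The theorem of \cite{TV} concerns the unbounded component.

\begin{Remark}
Theorem \ref{Th2} leaves one case undecided, namely $[p,q]\cap\Cr(S)=\{q\}$. Example \ref{Ex4} shows that both answers occur there, even for sets with the same critical exponents.
\end{Remark}

\subsection{Description of the trace space}

Let $\cQ$ be the family of half-open dyadic cubes $Q$ with side length $\ell(Q)\le1$. By $\lambda Q$ we mean the closed concentric cube with side length $\lambda\ell(Q)$. Given $a\ge0$, let $\mathfrak h(Q)$ be the infimum of $\sum\ell(Q_j)^a$ over all coverings of $S\cap Q$ by dyadic subcubes of $Q$. We call $Q$ \emph{full} if $\mathfrak h(Q)=\ell(Q)^a$, and we denote the family of full cubes by $\cF$.

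Dyadic and ordinary contents are comparable, so a full cube satisfies $\cH^a_\infty(S\cap Q)\ge c(n)\ell(Q)^a$. If $S$ is $(a,b)$-thick, Frostman's lemma therefore gives probability measures $\mu_Q$ on $S\cap2Q$ and a constant $A$ such that
\begin{equation}\label{frost}
\mu_Q(Q(y,t))\le A\,(t/\ell(Q))^b\qquad\text{for all }Q\in\cF,\ y\in\R^n,\ t>0 .
\end{equation}
Fix any such measures and write $f_Q:=\int f\,d\mu_Q$.

For $Q\in\cF$, let $Q^+$ be the smallest full cube strictly containing $Q$. If there is none, we call $Q$ a \emph{top cube} and let $Q^+$ be the dyadic cube of side length $1$ containing $Q$. Let $V_Q$ be the finite set of numbers
\[
f_{Q'},\qquad Q'\in\cF,\quad \ell(Q)<\ell(Q')\le\ell(Q^+),\quad 5Q\cap5Q'\ne\emptyset,
\]
together with the number $0$ if $Q$ is a top cube. Define the \emph{Calder\'on-type maximal function}
\[
f^\sharp:=\sup_{Q\in\cF}\omega_Q\chi_{5Q},\qquad\text{where}\quad\omega_Q:=\frac1{\ell(Q)}\max_{v\in V_Q}|f_Q-v| .
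\]
If $\cF$ is empty, we put $f^\sharp:=0$. None of these objects depends on $p$.

\begin{Th}\label{Th3}
Let $S$ be a closed $(a,b)$-thick set and let $p\in I(a,b)$. Then $p$-q.e.\ point of $S$ lies in arbitrarily small full cubes. A Borel function $f:S\to\R$ belongs to $W_p^1|_S$ if and only if it is integrable with respect to each $\mu_Q$, $f^\sharp\in L_p(\R^n)$, and
\begin{equation}\label{leb}
f(x)=\lim_{x\in Q\in\cF,\ \ell(Q)\to0}f_Q\qquad\text{for $p$-q.e. }x\in S .
\end{equation}
Moreover, $\|f\|_{p,S}\sim\|f^\sharp\|_{L_p}$ with constants depending only on $n,p,a,b,A$. Formula \eqref{rec} below defines a bounded linear extension operator $W_p^1|_S\to W_p^1$, the same for all $p\in I(a,b)$.
\end{Th}

\begin{Remark}
By \eqref{frost} and \eqref{leb}, two traces that agree $\cH^b$-a.e.\ agree $p$-q.e. For $(a,b)=(0,d)$ our space is therefore isometric to the $d$-trace space of \cite{TV}, and $I(0,d)$ is the range of exponents considered there.
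\end{Remark}

\subsection{Brief overview of earlier results}

Rychkov \cite{R} introduced $d$-thick sets. The results of \cite{TV} were carried over to metric measure spaces in \cite{T2}, and traces of Besov and Lizorkin--Triebel spaces on $d$-thick sets were described in \cite{Ch}. These papers assume a lower bound for the content at every point of $S$ and every small scale.

The closest work without that assumption is Tyulenev's paper \cite{T1}. For a compact set with $\cH^d_\infty(S)>0$ and $\max\{1,n-d\}<p\le n$, it gives an almost sharp description of the traces and linear extension operators from $W_p^1|_S$ to $W^1_{p-\varepsilon}$. We take three ideas from \cite{T1}: selecting the dyadic cubes of large content, comparing averages over them in a maximal function, and correcting the extension one generation at a time. Here the cubes are selected in one dimension and the measures are chosen in another, and no integrability is lost.

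For higher-order spaces and $p>n$, linear extension operators were constructed in \cite{FIL}. Their dependence on $p$ has been studied for second-order spaces in the plane with $1<p<2$. The operator can be chosen independently of $p$ for finite subsets of a line \cite{DFRS}, but not, with uniform bounds, for all finite planar sets \cite[Remark 1.2]{YYZ}. We know of no earlier characterization of the sets that admit a common operator.

The self-improvement in Section 5.1 extends Lewis's theorem on uniformly fat sets \cite{L}, which corresponds to $a=0$. The passage from compact to open intervals is a Mittag-Leffler argument. It uses a Schur test function, obtained by the iteration of \cite{CJR}.

\subsection{Plan of the paper}

Section 2 collects standard facts. Section 3 contains a packing estimate for full cubes and an approximation lemma for operators. Theorem \ref{Th3} is proved in Section 4, and Theorems \ref{Th1} and \ref{Th2} in Section 5. In Section 6 we compute $\Cr(S)$ for cusps and for other sets.

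\section{Preliminaries}

Distances are measured in the uniform norm $\|\cdot\|$. We write $|E|$ for Lebesgue measure, $F_{\lambda Q}$ for the Lebesgue mean of $F$ over $\lambda Q$, and $p'=p/(p-1)$. The noncentered Hardy--Littlewood maximal operator over cubes is denoted by $M$, and $M_sg:=(M|g|^s)^{1/s}$. The letters $c,C$ denote positive constants that do not depend on the cubes and functions under consideration.

\subsection{Fine properties of functions}

We use the following facts; see \cite{AH} and \cite{EG}.
\begin{enumerate}
\item[(F1)] A sequence converging in $W_p^1$ has a subsequence converging $p$-q.e. Hence $Z_p:=\{F\in W_p^1:F=0\ \text{$p$-q.e. on }S\}$ is a closed subspace.
\item[(F2)] For $p\le n$, an $\cH^{n-p}$-null set has zero $p$-capacity. A set of zero $p$-capacity is $\cH^d$-null for every $d\ge0$ with $d>n-p$. In particular, it has zero $s$-capacity for $1<s<p$.
\item[(F3)] If $g\in L_p$, then $r^{p-n}\int_{Q(x,r)}|g|^p\to0$ as $r\to0$ for $p$-q.e.\ $x$.
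\item[(F4)] (Frostman's lemma.) A compact set $E$ carries a measure $\mu$ with $\mu(Q(y,t))\le t^d$ for all $y,t$ and $\mu(E)\ge c(n)\cH^d_\infty(E)$.
\end{enumerate}

\subsection{A Poincar\'e-type inequality}

The next lemma is known; compare \cite[Theorem 4.3]{TV}.

\begin{Lm}\label{LmP}
Let $d\in[0,n]$ and $\max\{1,n-d\}<s\le p$. Let $Q\in\cQ$, and let $\mu$ be a probability measure on $2Q$ with $\mu(Q(y,t))\le A(t/\ell(Q))^d$ for all $y,t$. Then, for $F\in W_p^1$,
\[
\int|F-F_{3Q}|\,d\mu\le C\ell(Q)\Bigl(\fint_{3Q}|\nabla F|^s\Bigr)^{1/s}.
\]
\end{Lm}

\begin{proof}
By scaling, let $\ell(Q)=1$. By (F2), $\mu$-a.e.\ $x$ is a Lebesgue point of $F$. At such points $|F(x)-F_{3Q}|\le C\int_{3Q}\|x-y\|^{1-n}|\nabla F(y)|\,dy$. Hence the left-hand side is at most
\[
C\sum_{j\ge-2}2^{j(n-1)}\int_{3Q}\mu(Q(y,2^{-j}))\,|\nabla F(y)|\,dy .
\]
The function $y\mapsto\mu(Q(y,2^{-j}))$ has integral $2^n2^{-jn}$ and is bounded by $A2^{-jd}$. Its $L_{s'}$-norm is thus at most $C2^{-jn/s'-jd/s}$. H\"older's inequality leaves the series $\sum_j2^{-j(1-(n-d)/s)}$, which converges.
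\end{proof}

\subsection{Operators on vector lattices}

Let $X$ be a Dedekind complete vector lattice, for instance $L_{p_0}\cap L_{p_1}$. We need two classical theorems \cite[Chapter 1]{AB}.
\begin{enumerate}
\item[(F5)] (Hahn--Banach--Kantorovich.) Let $\pi$ be a sublinear map from a real vector space $V$ to $X$. A linear map $T$ from a subspace of $V$ to $X$ with $T\le\pi$ extends to a linear map on $V$ with $T\le\pi$.
\item[(F6)] (Riesz--Kantorovich.) If a linear map $T:X\to X$ is order bounded, then $T=T^+-T^-$. Here $T^\pm$ are the positive linear maps given for $g\ge0$ by $T^\pm g=\sup\{\pm Tg_1:0\le g_1\le g\}$.
\end{enumerate}

\section{Main tools}

\subsection{$(a,b)$-thick sets}

\begin{Lm}\label{LmJ}
If a compact interval $J\subset(1,\infty)$ does not meet $\Cr(S)$, then $J\subset I(a,b)$ for some $a,b$ such that $S$ is $(a,b)$-thick.
\end{Lm}

\begin{proof}
Only coverings with $r_j\le r$ matter in the definition of $\Theta_d(x,r)$, so this quantity does not increase with $d$. Hence $(a,b)$-thickness implies $(a',b')$-thickness whenever $a\le a'\le b'\le b$.

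Next, a set that is $(a,b)$-thick and $(b,b')$-thick is $(a,b')$-thick. Indeed, let $\Theta_a(x,r)\ge\varepsilon$, and divide $Q(x,r)$ into $4^n$ equal cubes. One of them, $Q(y,r/4)$, has $\Theta_a(y,r/4)\ge4^{-n}\varepsilon$. Two applications of the definition bound $\Theta_{b'}(y,r)$ from below, and $Q(y,r)\subset Q(x,2r)$.

Now suppose that $S$ is both $(a,b)$-thick and $(a',b')$-thick, that $a\le a'$, and that $I(a,b)$ meets $I(a',b')$. Then $a'\le b$. By the above, $S$ is $(a,\max\{b,b'\})$-thick, and the corresponding interval contains both given ones. It remains to cover $J$ by finitely many such intervals and to merge them.
\end{proof}

\subsection{Full cubes}

In this subsection $S$ is any closed set and $0\le a\le n-1$. If $P\in\cQ$ is not full, let $\cE(P)$ be the family of maximal full subcubes of $P$. Let $Q^{(l)}$ be the dyadic cube containing $Q$ with side length $2^l\ell(Q)$. For $l\ge1$ put
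\[
\cE_l:=\{Q\in\cF:\ Q^{(1)},\dots,Q^{(l)}\in\cQ\setminus\cF\},\qquad\cE:=\cE_1 .
\]
If $a=0$, the full cubes are precisely those that meet $S$, and all the families $\cE(P)$ and $\cE_l$ are empty.

\begin{Lm}\label{LmF}
If $P\in\cQ$ is not full, then
\begin{equation}\label{pack}
\sum_{Q\in\cE(P)}\ell(Q)^a\le\ell(P)^a\qquad\text{and}\qquad\cH^a\Bigl((S\cap P)\setminus\bigcup\cE(P)\Bigr)<\infty .
\end{equation}
If $p<n-a$ or $a=0$, then $p$-q.e.\ point of $S$ lies in arbitrarily small full cubes.
\end{Lm}

\begin{proof}
On a cube that is not full, $\mathfrak h$ equals the sum of its values on the children. Iterating down to the side length $2^{-k}$, we get
\[
\mathfrak h(P)=\sum_{Q\in\cE(P),\ \ell(Q)\ge2^{-k}}\ell(Q)^a+\sum_{P'}\mathfrak h(P').
\]
Here $P'$ runs over the subcubes of $P$ of side length $2^{-k}$ that lie in none of the cubes of the first sum. They cover $P\setminus\bigcup\cE(P)$. Letting $k\to\infty$ gives both parts of \eqref{pack}.

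It follows that the points of $S$ lying in only finitely many full cubes form a set of $\sigma$-finite $\cH^a$-measure. For $p<n-a$ it has zero $p$-capacity by (F2). For $a=0$ it is empty.
\end{proof}

\begin{Lm}\label{LmC}
For every measurable $g\ge0$ and every $l\ge1$,
\begin{equation}\label{carl}
\sum_{Q\in\cE_l}|Q|\inf_{Q^{(l)}}g\le2\cdot2^{-l(n-a)}\int_{\R^n} g .
\end{equation}
For all $p\in(1,\infty)$ and all numbers $t_Q\ge0$,
\begin{equation}\label{sparse}
\Bigl\|\sum_{Q\in\cE}t_Q\chi_{5Q}\Bigr\|_{L_p}\le C\Bigl(\sum_{Q\in\cE}|Q|\,t_Q^p\Bigr)^{1/p}.
\end{equation}
\end{Lm}

\begin{proof}
By \eqref{pack}, a cube $P$ that is not full satisfies
\begin{equation}\label{vol}
\sum\bigl\{|Q|:Q\in\cE(P),\ \ell(Q)\le2^{-l}\ell(P)\bigr\}\le2^{-l(n-a)}|P| .
\end{equation}
Fix $R\in\cQ$. Let $\mathcal R$ consist of the cubes $P\subset R$ that are not full and that either equal $R$ or have a full parent. The sets $P\setminus\bigcup\cE(P)$, $P\in\mathcal R$, are pairwise disjoint. By \eqref{vol} with $l=1$, each has measure at least $|P|/2$. So $\sum_{P\in\mathcal R}|P|\le2|R|$.

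If $Q\in\cE_l$ and $Q^{(l)}\subset R$, then $Q\in\cE(P)$ for some $P\in\mathcal R$ containing $Q^{(l)}$. By \eqref{vol}, the total measure of such cubes $Q$ is at most $2\cdot2^{-l(n-a)}|R|$. Apply this to the maximal cubes $R\in\cQ$ with $\inf_Rg>t$, and integrate over $t>0$. This proves \eqref{carl}.

Since $Q^{(1)}\subset5Q$, for $g\ge0$ we have
\[
\int g\sum_{Q\in\cE}t_Q\chi_{5Q}\le5^n\sum_{Q\in\cE}|Q|\,t_Q\inf_{Q^{(1)}}Mg\le C\Bigl(\sum_{Q\in\cE}|Q|\,t_Q^p\Bigr)^{1/p}\|Mg\|_{L_{p'}},
\]
by H\"older's inequality and \eqref{carl}. The maximal theorem and duality give \eqref{sparse}.
\end{proof}

\subsection{Approximation of operators}

For a compact interval $J\subset(1,\infty)$, let $\mathcal B_J$ be the space of linear maps $T:C_0^\infty(\R^n)\to\bigcap_{p\in J}W_p^1$ with
\[
\|T\|_J:=\sup_{p\in J}\ \sup_{F\ne0}\frac{\|TF\|_{1,p}}{\|F\|_{1,p}}<\infty .
\]
Such a map extends by continuity to every $W_p^1$, $p\in J$. The extensions agree on $W_p^1\cap W_q^1$, because test functions are dense in this intersection. Thus $\mathcal B_J$ is a Banach algebra.

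Call $T$ \emph{universal} if it lies in $\mathcal B_{J'}$ for every compact interval $J'\subset(1,\infty)$. Let $\mathcal A_J$ be the closure of the universal operators in $\mathcal B_J$. It is a closed subalgebra containing $\Id$.

\begin{Lm}\label{LmA}
Let $1<p_0<p_1<\infty$. Let $\N$ be a monotone sublinear operator on nonnegative functions that is bounded in $L_{p_0}$ and in $L_{p_1}$. Suppose that a linear map $\Pi:C_0^\infty\to W_{p_0}^1\cap W^1_{p_1}$ satisfies $|\D\Pi F|\le\N(|\D F|)$ a.e. Then $\Pi\in\mathcal A_J$ for every compact interval $J\subset(p_0,p_1)$.
\end{Lm}

\begin{proof}
\emph{Step 1.} Let $X=L_{p_0}\cap L_{p_1}$. Apply (F5) to each component of the map $\D F\mapsto\D\Pi F$, with $V=X^{n+1}$ and $\pi(g)=\N(|g|)$. We obtain $\D\Pi=\mathbf T\D$, where $\mathbf T$ is a matrix of linear operators $T:X\to X$ with $|Tg|\le\N(|g|)$. By (F6), each entry is a difference of two positive operators that are bounded in $L_{p_0}$ and $L_{p_1}$.

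Put $\mathsf G(g_0,g):=(1-\Delta)^{-1}(g_0-\operatorname{div}g)$. By the Mikhlin multiplier theorem, $\mathsf G$ maps $(L_p)^{n+1}$ boundedly to $W_p^1$, locally uniformly in $p\in(1,\infty)$. Also $\mathsf G\D=\Id$, so $\Pi=\mathsf G\mathbf T\D$.

It therefore suffices to prove the following. A positive operator $K$ bounded in $L_{p_0}$ and $L_{p_1}$ is a limit, in the operator norm of $L_p$ and uniformly in $p\in J$, of operators bounded in both $L_1$ and $L_\infty$.

\emph{Step 2.} Put $\sigma=p_0$. The operator
\[
Uw:=(Kw^{\sigma'})^{1/\sigma'}+(K^*w^\sigma)^{1/\sigma}
\]
is monotone, sublinear and bounded on the nonnegative functions in $L_{\sigma\sigma'}$. Take a strictly positive $w_0\in L_{\sigma\sigma'}$ and $\lambda>\|U\|$. Then $w:=\sum_{m\ge0}\lambda^{-m}U^mw_0$ satisfies $Uw\le\lambda w$. Hence
\[
Kw^{\sigma'}\le Cw^{\sigma'},\qquad K^*w^\sigma\le Cw^\sigma .
\]
For $i,l\in\mathbb Z$, let $E_i:=\{2^i\le w<2^{i+1}\}$ and $K_lg:=\sum_i\chi_{E_i}K(\chi_{E_{i+l}}g)$. Then $0\le K_l\le K$, and $\sum_lK_lg=Kg$ for $g\ge0$. Furthermore,
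\[
K\chi_{E_{i+l}}\le C2^{-l\sigma'}\ \text{ on }E_i,\qquad K^*\chi_{E_i}\le C2^{l\sigma}\ \text{ on }E_{i+l}.
\]
So $K_l$ has norm at most $C2^{-l\sigma'}$ in $L_\infty$, at most $C2^{l\sigma}$ in $L_1$, and at most $C$ in $L_{p_0}$ and $L_{p_1}$.

Apply the Riesz--Thorin theorem between $p_0$ and $\infty$ if $l\ge0$, and between $1$ and $p_1$ if $l<0$. We find $\gamma>0$ such that $\|K_l\|_{L_p\to L_p}\le C2^{-\gamma|l|}$ for all $p\in J$. The sums $\sum_{|l|\le L}K_l$ are the required approximations.
\end{proof}

\section{Proof of the trace theorem}

Throughout this section $S$ is $(a,b)$-thick and $p\in I(a,b)$. In particular, $a\le n-1$.

\subsection{Extension operator}

For each $Q\in\cQ$ fix a Lipschitz function $\psi_Q$ with $\chi_{3Q}\le\psi_Q\le\chi_{5Q}$ and $|\nabla\psi_Q|\le C/\ell(Q)$. Let $\cF_k$ be the family of full cubes with side length $2^{-k}$. Put
\[
\varphi_Q:=\frac{\psi_Q}{\max\{1,\sum_{Q'\in\cF_k}\psi_{Q'}\}}\quad(Q\in\cF_k),\qquad\Phi_k:=\sum_{Q\in\cF_k}\varphi_Q .
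\]
Then $|\nabla\varphi_Q|\le C2^k$, $0\le\Phi_k\le1$, and $\Phi_k=1$ on $3Q$ for every $Q\in\cF_k$. Define
\begin{equation}\label{rec}
u_{-1}:=0,\qquad u_k:=(1-\Phi_k)u_{k-1}+\sum_{Q\in\cF_k}f_Q\varphi_Q,\qquad\Ext f:=\lim_{k\to\infty}u_k .
\end{equation}
The functions $u_k$ are locally Lipschitz and depend linearly on $f$. We shall use the fact that $5Q\subset3P$ for dyadic cubes $Q\subsetneq P$.

\subsection{Pointwise estimates}

\begin{Lm}\label{LmE}
Suppose that $f^\sharp\in L_p$. Then the limit $u=\Ext f$ exists in $L_p$ and belongs to $W_p^1$. Moreover,
\begin{gather}
|\D u|\le C\Bigl(f^\sharp+\sum_{Q\in\cE}\omega_Q\chi_{5Q}\Bigr)\ \text{ a.e.},\qquad\|u\|_{1,p}\le C\|f^\sharp\|_{L_p},\label{grad}\\
|u-f_Q|\le3\ell(Q)f^\sharp\quad\text{a.e. on }Q,\text{ for every }Q\in\cF.\label{near}
\end{gather}
\end{Lm}

\begin{proof}
Let $Q\in\cF_k$ and $x\in5Q$. If $Q$ is not a top cube and $\ell(Q^+)=2^{-j}$, then $x\in3Q^+$, so $\Phi_j(x)=1$. By \eqref{rec}, $u_{k-1}(x)$ is then a convex combination of numbers $f_{Q'}$ with $Q'\in\cF_j\cup\dots\cup\cF_{k-1}$ and $x\in5Q'$. For a top cube the same holds with $j=0$, provided that the number $0$ is also admitted. In both cases $u_{k-1}(x)$ lies in the convex hull of $V_Q$. Thus
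\begin{equation}\label{step}
|f_Q-u_{k-1}|\le2^{-k}\omega_Q\quad\text{on }5Q .
\end{equation}
Since $u_k-u_{k-1}=\sum_{Q\in\cF_k}(f_Q-u_{k-1})\varphi_Q$, it follows that $|u_k-u_{k-1}|\le2^{-k}f^\sharp$. This gives the convergence in $L_p$ and the bound $|u|\le2f^\sharp$. Together with \eqref{step}, it also gives \eqref{near}.

Differentiating \eqref{rec} and using \eqref{step}, we obtain
\[
|\nabla u_k|\le(1-\Phi_k)|\nabla u_{k-1}|+C\sum_{Q\in\cF_k}\omega_Q\chi_{5Q}\quad\text{a.e.}
\]
Fix $N$ and a point $x$ at which this holds for all $k$. Let $m$ be the largest index not exceeding $N$ with $\Phi_m(x)=1$, or $m=0$ if there is none. Then
\[
|\nabla u_N(x)|\le C\sum_{k=m}^N\ \sum_{Q\in\cF_k}\omega_Q\chi_{5Q}(x).
\]
The terms with $k\le m+1$ contribute at most $Cf^\sharp(x)$. Let $m+2\le k\le N$, $Q\in\cF_k$ and $x\in5Q$. The parent of $Q$ is not full, since otherwise $\Phi_{k-1}(x)=1$. So $Q\in\cE$, and therefore
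\[
|\nabla u_N|\le C\Bigl(f^\sharp+\sum_{Q\in\cE}\omega_Q\chi_{5Q}\Bigr).
\]
We have $\omega_Q\le\inf_{Q^{(1)}}f^\sharp$. By \eqref{sparse} and \eqref{carl}, the right-hand side has $L_p$-norm at most $C\|f^\sharp\|_{L_p}$. Hence $\nabla u_N\to\nabla u$ weakly in $L_p$, and \eqref{grad} follows.
\end{proof}

\subsection{Trace norm}

Fix $s>\max\{1,n-b\}$. For $g\ge0$ and $Q\in\cF$ put
\[
\alpha_Q(g):=\sum_{P\in\cQ:\ Q\subset P\subset Q^+}\frac{\ell(P)}{\ell(Q)}\Bigl(\fint_{13P}g^s\Bigr)^{1/s},\qquad\N g:=M_sg+\sum_{Q\in\cE}\alpha_Q(g)\chi_{5Q}.
\]
The operator $\N$ is monotone and sublinear.

\begin{Lm}\label{LmT}
Let $p\in I(a,b)$ and $p>s$. Then $\N$ is bounded in $L_p$. If $F\in W_p^1$ and $f=F|_S$, then
\begin{equation}\label{dom}
f^\sharp+\sum_{Q\in\cE}\omega_Q\chi_{5Q}\le C\,\N(|\D F|).
\end{equation}
\end{Lm}

\begin{proof}
If $a=0$, then $\N=M_s$, which is bounded. Let $a>0$ and $Q\in\cE$, and let $L$ be the largest $l$ with $Q\in\cE_l$. Then $Q^+$ is $Q^{(L)}$ or $Q^{(L+1)}$. Since $Q^{(1)}\subset13Q$, we get
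\[
\alpha_Q(g)\le4\sum_{l=1}^L2^l\inf_{Q^{(l)}}M_sg .
\]
Minkowski's inequality and \eqref{carl} yield
\[
\Bigl(\sum_{Q\in\cE}|Q|\,\alpha_Q(g)^p\Bigr)^{1/p}\le C\sum_{l\ge1}2^{l(1-(n-a)/p)}\|M_sg\|_{L_p}\le C\|g\|_{L_p},
\]
because $s<p<n-a$. By \eqref{sparse}, $\N$ is bounded.

Now let $g=|\D F|$ and $Q\in\cF$. Take a cube $Q'$ from the definition of $V_Q$, and let $P'$ be the dyadic cube containing $Q$ with $\ell(P')=\ell(Q')$. Then $P'\subset Q^+$ and $3Q'\subset13P'$. Pass from $f_Q$ to $f_{Q'}$ through the numbers
\[
F_{3Q},\ F_{3Q^{(1)}},\ \dots,\ F_{3P'},\ F_{3Q'} .
\]
Lemma \ref{LmP} controls the first and last differences, and the classical Poincar\'e inequality controls the others. Hence $|f_Q-f_{Q'}|\le C\ell(Q)\alpha_Q(g)$. If $Q$ is a top cube, then $\ell(Q^+)=1$ and $|F_{3Q^+}|\le C(\fint_{13Q^+}g^s)^{1/s}$, so the same bound holds for $|f_Q|$. Thus $\omega_Q\le C\alpha_Q(g)$ for all $Q\in\cF$.

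If $Q\in\cF\setminus\cE$, then $Q^+$ is $Q$ or $Q^{(1)}$, and so $\alpha_Q(g)\le3M_sg$ on $5Q$. This proves \eqref{dom}.
\end{proof}

\subsection{Proof of Theorem \ref{Th3}}

The first assertion is part of Lemma \ref{LmF}.

\emph{Necessity.} Let $f=F|_S$ with $F\in W_p^1$. By Lemma \ref{LmP}, $f$ is $\mu_Q$-integrable and
\[
|f_Q-F_{3Q}|^p\le C\ell(Q)^{p-n}\int_{3Q}|\nabla F|^p .
\]
So \eqref{leb} follows from (F3) and the existence of Lebesgue points $p$-q.e. Lemma \ref{LmT}, with any $s\in(\max\{1,n-b\},p)$, gives $\|f^\sharp\|_{L_p}\le C\|F\|_{1,p}$. Hence $\|f^\sharp\|_{L_p}\le C\|f\|_{p,S}$.

\emph{Sufficiency.} Let $f^\sharp\in L_p$ and $u=\Ext f$. By \eqref{near},
\[
\Bigl|\fint_Qu-f_Q\Bigr|^p\le3^p\ell(Q)^{p-n}\int_Q(f^\sharp)^p,\qquad Q\in\cF .
\]
By (F3), the limit in \eqref{leb} equals $u(x)$ for $p$-q.e.\ $x\in S$. If \eqref{leb} holds, then $u|_S=f$, and \eqref{grad} gives $\|f\|_{p,S}\le\|u\|_{1,p}\le C\|f^\sharp\|_{L_p}$. Together with the necessity part, this proves the equivalence of norms and the boundedness of $\Ext$.\qed

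\section{Proof of the main results}

\subsection{Necessity of thickness}

\begin{Th}\label{ThN}
Let $S$ be a nonempty closed set and let $1<p<q<\infty$. If \eqref{mult} holds for every $s\in(p,q)$, then $[p,q)\cap\Cr(S)=\emptyset$.
\end{Th}

\begin{proof}
We may assume that $p\le n$. If $q>n$, put $a=0$. If $q\le n$, take any $a\in(n-q,n-p)$. Full cubes refer to this $a$. In Steps 1 and 2, $R$ is a full cube and $\ell=\ell(R)$.

\emph{Step 1. If $u\in W_p^1$ vanishes outside $5R$ and $u=1$ $p$-q.e.\ on $S\cap2R$, then}
\begin{equation}\label{cap}
\|\nabla u\|_{L_p}\ge c\,\ell^{n/p-1}.
\end{equation}
We first choose an exponent $s\in(p,q)$ independent of $R$, a number $\rho\in[\ell/2,1]$, and a function $\psi$. The function will be $C/\rho$-Lipschitz, take values in $[0,1]$, be supported in a cube of side length $2\rho$, and vanish on $S\setminus2R$. Its restriction $f=\psi|_S$ will satisfy
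\begin{equation}\label{low}
\|f\|_{s,S}\ge c\rho^{n/s-1}.
\end{equation}

If $q\le n$, take $s\in(n-a,q)$ and $\rho=\ell$. Let $\psi$ equal $1$ on $\overline R$ and $0$ outside $2R$. Since $R$ is full, (F4) gives a probability measure on $S\cap\overline R$ to which Lemma \ref{LmP} applies with $d=a$. For any extension $F\in W_s^1$ of $f$, that lemma bounds $|1-F_{3R}|$ by $C\ell^{1-n/s}\|\nabla F\|_{L_s}$. As $s<n$, the Sobolev inequality bounds $|F_{3R}|$ by the same quantity. This proves \eqref{low}.

If $q>n$, take $s\in(n,q)$ and a point $x\in S\cap R$. Put
\[
\rho:=\min\{1,\operatorname{dist}(x,S\setminus2R)\},\qquad\psi(y):=(1-\|y-x\|/\rho)_+ .
\]
Then $f(x)=1$. Either $\rho=1$, or $f$ vanishes at a point of $S$ at distance $\rho$ from $x$. In both cases \eqref{low} follows from Morrey's embedding.

Clearly $\|f\|_{q,S}\le\|\psi\|_{1,q}\le C\rho^{n/q-1}$. So \eqref{mult} and \eqref{low} give $\|f\|_{p,S}\ge c\rho^{n/p-1}\ge c\,\ell^{n/p-1}$. On the other hand, $\psi u$ is an extension of $f$. By Friedrichs' inequality,
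\[
\|f\|_{p,S}\le\|\psi u\|_{1,p}\le C\bigl(\|\nabla u\|_{L_p}+\ell^{-1}\|u\|_{L_p}\bigr)\le C\|\nabla u\|_{L_p}.
\]
This proves \eqref{cap}.

\emph{Step 2. Let $N_j$ be the number of full cubes of side length $2^{-j}\ell$ in $3R$. There is an integer $L$, independent of $R$, such that}
\begin{equation}\label{many}
N_j>2\cdot6^n\,2^{j(n-p)}\quad\text{for some }j\in\{1,\dots,L\}.
\end{equation}
Suppose that \eqref{many} fails for a given $L$. The constants in this step do not depend on $L$. For $1\le j\le L$, let $\mathcal M_j$ consist of the maximal cubes among the full cubes in $3R$ with side length at most $2^{-j}\ell$. We claim that, for every $m\ge0$,
\begin{equation}\label{count}
\#\{Q\in\mathcal M_j:\ell(Q)=2^{-j-m}\ell\}\le C2^{j(n-p)+ma}.
\end{equation}
For $m=0$ this is our assumption. For $a=0$ there are no such cubes with $m\ge1$.

Let $a>0$ and $m\ge1$. A cube counted in \eqref{count} belongs to $\cE(P)$ for a cube $P\subset3R$ that is not full and has side length $2^{-i}\ell$, $0\le i\le j$. We may choose $P$ so that either $i=0$ or the parent of $P$ is full. For each $i$ there are at most $C2^{i(n-p)}$ such cubes $P$. By \eqref{pack}, each of them contributes at most $2^{(j+m-i)a}$ cubes. Summing over $i$ and using $a<n-p$, we get \eqref{count}.

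Let $G_{j,m}$ be the union of the cubes $5Q$ over the cubes $Q$ counted in \eqref{count}. Then $|G_{j,m}|\le C\ell^n2^{-jp-m(n-a)}$. A sum of distinct powers of $2$ is at most twice its largest term. Therefore
\[
\Bigl\|\sum_{j=1}^L2^j\chi_{G_{j,m}}\Bigr\|_{L_p}^p\le2^p\sum_{j=1}^L2^{jp}|G_{j,m}|\le CL\,\ell^n2^{-m(n-a)} .
\]
With the functions $\psi_Q$ of Section 4.1, put
\[
v_j:=\sup_{Q\in\mathcal M_j}\psi_Q,\qquad u:=\frac1L\sum_{j=1}^Lv_j .
\]
We have $|\nabla v_j|\le C\ell^{-1}\sum_m2^{j+m}\chi_{G_{j,m}}$, first for finite maxima and then in the limit. Hence $u\in W_p^1$ and
\[
\|\nabla u\|_{L_p}\le CL^{1/p-1}\ell^{n/p-1}\sum_m2^{m(1-(n-a)/p)}\le CL^{1/p-1}\ell^{n/p-1}.
\]
The series converges for $a>0$ because $p<n-a$, and for $a=0$ only the term $m=0$ is present.

The function $u$ vanishes outside $5R$. By Lemma \ref{LmF}, it equals $1$ in a neighborhood of $p$-q.e.\ point of $S\cap2R$. So \eqref{cap} bounds $L$ from above, and any larger $L$ satisfies \eqref{many}.

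\emph{Step 3. For $b:=n-p+1/L$, every full cube $R$ satisfies}
\begin{equation}\label{gain}
\cH^b_\infty(S\cap5R)\ge c\,\ell(R)^b .
\end{equation}
Sort the cubes counted in \eqref{many} by their lattice positions modulo $6$. One class contains at least $2\cdot2^{j(n-p)}\ge2^{jb}$ cubes $Q$. The corresponding cubes $5Q$ are pairwise disjoint and lie in $5R$. Repeat this selection for each chosen cube, and so on.

Give $5R$ unit mass, and at every stage divide the mass equally among the chosen cubes. Since full cubes meet the closed set $S$, this defines a probability measure $\mu$ on $S\cap5R$. It satisfies $\mu(5Q)\le(\ell(Q)/\ell(R))^b$ for every chosen $Q$.

Given $t<\ell(R)$, stop along each branch at the first cube with $\ell(Q)\le t$. These cubes have side length greater than $2^{-L}t$, and their dilates $5Q$ are disjoint. At most $C2^{Ln}$ of these dilates meet a given cube $Q(y,t)$. Hence $\mu(Q(y,t))\le C(t/\ell(R))^b$ for all $y$ and $t$, which implies \eqref{gain}.

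\emph{Step 4.} If $q>n$, every cube of $\cQ$ that meets $S$ is full. Then \eqref{gain} shows that $S$ is $b$-thick, and $[p,\infty)\subset I(0,b)$.

Let $q\le n$ and $a'\in(a,n-p)$. Suppose that $\Theta_{a'}(x,r)\ge\varepsilon$. Cover $Q(x,r)$ by at most $C$ dyadic cubes $P$ that meet it and satisfy $r/8<\ell(P)\le r/4$. Then $5P\subset Q(x,2r)$. If, for some $\eta<1/8$, none of them contains a full cube of side length at least $\eta r$, then \eqref{pack} gives
\[
\cH^{a'}_\infty(S\cap Q(x,r))\le C(\eta r)^{a'-a}r^a .
\]
This is impossible for small $\eta=\eta(\varepsilon)$. So there is a full cube $R$ with $\ell(R)\ge\eta r$ and $5R\subset Q(x,2r)$. By \eqref{gain}, $\Theta_b(x,2r)\ge c\eta^b$.

Thus $S$ is $(a',b)$-thick, and $[p,n-a')\subset I(a',b)$. Since $a$ and $a'$ can be taken arbitrarily close to $n-q$, the theorem follows.
\end{proof}

\subsection{Passage to an open interval}

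An open interval without critical exponents need not lie in a single interval $I(a,b)$ for which $S$ is $(a,b)$-thick. We therefore combine infinitely many of the operators from Theorem \ref{Th3}.

\begin{Th}\label{ThS}
If an open interval $I\subset(1,\infty)$ does not meet $\Cr(S)$, then there is a common extension operator for $I$.
\end{Th}

\begin{proof}
For a compact interval $J\subset I$, let $\mathcal P_J$ be the set of all $\Pi\in\mathcal A_J$ such that
\begin{equation}\label{proj}
\Pi Z_p=\{0\}\quad\text{and}\quad(\Id-\Pi)W_p^1\subset Z_p
\end{equation}
for every $p\in J$.

\emph{Step 1. The set $\mathcal P_J$ is nonempty.} By Lemma \ref{LmJ}, $J\subset I(a,b)$ for some $a,b$ such that $S$ is $(a,b)$-thick. Choose $s<p_0<p_1$ in $I(a,b)$ with $J\subset(p_0,p_1)$. Put $\Pi F:=\Ext(F|_S)$, with $\Ext$ given by \eqref{rec}. Then \eqref{proj} holds by Theorem \ref{Th3}. By \eqref{grad} and Lemma \ref{LmT}, $|\D\Pi F|\le C\N(|\D F|)$, and $\N$ is bounded in $L_{p_0}$ and $L_{p_1}$. Lemma \ref{LmA} shows that $\Pi\in\mathcal A_J$.

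\emph{Step 2. If $J\subset J'\subset I$ are compact intervals, then $\mathcal P_{J'}$ is dense in $\mathcal P_J$ in the norm $\|\cdot\|_J$.} Let $\Pi\in\mathcal P_J$ and fix $\Pi'\in\mathcal P_{J'}$. For a universal operator $B$, put
\[
\Pi_B:=\Pi'+(\Id-\Pi')B\Pi' .
\]
This operator belongs to $\mathcal A_{J'}$ and satisfies \eqref{proj} for $p\in J'$. So $\Pi_B\in\mathcal P_{J'}$. In $\mathcal B_J$, condition \eqref{proj} gives $\Pi\Pi'=\Pi$ and $\Pi'\Pi=\Pi'$. Therefore
\[
\Pi_B-\Pi=(\Id-\Pi')(B-\Pi)\Pi' .
\]
Since $\Pi\in\mathcal A_J$, a suitable choice of $B$ makes $\|\Pi_B-\Pi\|_J$ as small as we wish.

\emph{Step 3.} Exhaust $I$ by compact intervals $J_1\subset J_2\subset\cdots$. By Steps 1 and 2, we can choose $\Pi_m\in\mathcal P_{J_m}$ successively so that $\|\Pi_{m+1}-\Pi_m\|_{J_m}\le2^{-m}$. For every $k$, the sequence $(\Pi_m)_{m\ge k}$ converges in $\mathcal B_{J_k}$, and the limit $\Pi$ does not depend on $k$. By (F1), it satisfies \eqref{proj} for all $p\in I$.

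For $f\in\Lip(S)$, put $\Ext f:=\Pi F$, where $F$ is any compactly supported Lipschitz extension of $f$. By \eqref{proj}, this map is well defined and linear, and $\Ext f=f$ $p$-q.e.\ on $S$. Also $\Ext f=\Pi G$ for every extension $G\in W_p^1$ of $f$. Hence $\|\Ext f\|_{1,p}\le C_p\|f\|_{p,S}$ for all $p\in I$.
\end{proof}

\subsection{Proofs of Theorems \ref{Th1} and \ref{Th2}}

The implication (i)$\Rightarrow$(ii) is immediate. If $F$ is as in (ii) and $p<s<q$, then $F=f$ $s$-q.e.\ on $S$ by (F2). H\"older's inequality gives $\|F\|_{1,s}\le\|F\|_{1,p}^{1-\theta}\|F\|_{1,q}^\theta$, so (iii) holds. The implications (iii)$\Rightarrow$(iv) and (iv)$\Rightarrow$(i) follow from Theorems \ref{ThN} and \ref{ThS}. This proves Theorem \ref{Th1}.

In the same way, a common operator for $\{p,q\}$ yields \eqref{mult} for all $s\in(p,q)$. So the first assertion of Theorem \ref{Th2} follows from Theorem \ref{ThN}. The second follows from Lemma \ref{LmJ} and Theorem \ref{Th3}.

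Finally, let $p\le n<q$. Then $q$ is not critical. Hence a common operator exists if and only if $[p,q]\subset I(a,b)$ for some $a,b$ such that $S$ is $(a,b)$-thick. This inclusion means that $a=0$ and $b>n-p$.\qed

\section{Examples}

The following observation is used several times. Let $d\in[0,n-1)$ and $x\in S$. Suppose that $\Theta_d(x,r)\ge c>0$ for all small $r$, and that $\Theta_b(x,r)\to0$ as $r\to0$ for every $b>d$. Then $n-d$ is critical, because $n-d\in I(a,b)$ forces $a\le d<b$.

\begin{Example}[Cusps]
Let $n\ge3$. Let $\beta$ be continuous and increasing on $[0,\infty)$, with $\beta(t)=o(t)$ as $t\to0$. Put
\[
S:=\{(x',x_n):x_n\ge0,\ \|x'\|\le\beta(x_n)\}.
\]
This set contains a vertical ray from each of its points, so it is $1$-thick.

It is also $(a,n)$-thick for every $a\in(1,n]$. Indeed, let $Q(x,r)$ meet $S$ and let $\eta\in(0,1)$. If $\beta(x_n+r)\le\eta r$, then $\Theta_a(x,r)\le C\eta^{a-1}$. Otherwise $S\cap Q(x,2r)$ contains a cube of side length $\eta r$.

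The observation applies at the vertex with $d=1$. Hence $\Cr(S)=\{n-1\}$. For $p>n-1$ the traces were described in \cite[Example 6.3]{TV}. Theorems \ref{Th1} and \ref{Th3} add the range $1<p<n-1$, with one operator for this whole range. No operator serves exponents on both sides of $n-1$.
\end{Example}

\begin{Example}[Prescribed critical exponents]\label{Ex2}
Every nonempty relatively closed set $Y\subset(1,n]$ has the form $\Cr(S)$.

For $d\in(0,n-1)$, let $K_d\subset[0,1]^n$ be the $n$th Cartesian power of the symmetric Cantor set with ratio $2^{-n/d}$. Let $K_0$ be a single point. The natural probability measure on $K_d$ gives $Q(x,r)$ a mass between $2^{-n}r^d$ and $8^nr^d$ for $x\in K_d$, $r\le1$. So $K_d$ is $d$-thick with a constant independent of $d$, and it is $\cH^b$-null for $b>d$.

Choose $d_j$ so that the numbers $n-d_j$ form a dense subset of $Y$, and put
\[
S:=\bigcup_j(K_{d_j}+10je_1).
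\]
Each $n-d_j$ is critical, so $Y\subset\Cr(S)$. If $p\in(1,n]\setminus Y$, then $p\in I(a,b)$ for a segment $[a,b]$ containing no $d_j$. A cube $Q(x,r)$ with $\Theta_a(x,r)>0$ meets a piece with $d_j>b$, and then $\Theta_b(x,2r)\ge c$. Hence $p\notin\Cr(S)$.

For $Y=(1,n]$, two distinct exponents share an operator only if both exceed $n$.
\end{Example}

\begin{Example}[Closures of domains]
It is proved in \cite{TV} that one operator serves all $p>n-1$ when $S$ is the closure of a connected open set. For $n\ge3$ this range cannot be enlarged.

Let $S_0$ be the set from Example \ref{Ex2} with $Y=(1,n-1]$. It is $\cH^{n-1}$-null, so its complement is connected. Take a Whitney decomposition of this complement. Join the centers of any two touching Whitney cubes by two segments through a common point of the cubes. Replace this path by its open neighborhood of radius $te^{-1/t}/2$, where $t$ is the smaller of the two side lengths. The union $\Omega$ of these tubes is open, connected and unbounded. Its closure $S$ is the union of $S_0$ and the closed tubes, and it is $1$-thick.

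Let $x\in S_0$ and $b>1$. A closed tube that meets $Q(x,r)$, $r\le1$, has $t\le Cr$. For each dyadic $t$ there are at most $Ct^{-n}$ such tubes, and each has $b$-content at most $Ce^{-(b-1)/t}$. So the tubes contribute $o(1)$ to $\Theta_b(x,r)$ as $r\to0$. Since $d_j\ge1$, the observation applies to every $d_j$. Thus $\Cr(\overline\Omega)=(1,n-1]$.
\end{Example}

\begin{Example}[A critical right endpoint]\label{Ex4}
Let $1<q<n$. Consider the product Cantor set whose $k$th stage consists of $2^{nk}$ cubes of side length $\ell_k$. By \cite[Section 5.3]{AH}, it has positive $q$-capacity if and only if
\[
\sum_k\bigl(2^{nk}\ell_k^{n-q}\bigr)^{1-q'}<\infty .
\]
Let $S_1$ correspond to $2^{nk}\ell_k^{n-q}=1$. Let $S_2$ correspond to $2^{nk}\ell_k^{n-q}=(1+k/k_0)^q$, where $k_0$ is so large that $2\ell_{k+1}<\ell_k$ for all $k$.

Both sets are $d$-thick for every $d<n-q$ and $\cH^d$-null for every $d>n-q$. So $\Cr(S_1)=\Cr(S_2)=\{q\}$.

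The set $S_1$ has zero $q$-capacity, and the zero map is a common extension operator for $(1,q]$. On $S_2$ the constant function $1$ has zero trace norm for every $p<q$, but it is a nonzero element of $W_q^1|_{S_2}$. Hence $S_2$ has no common operator for any pair $\{p,q\}$ with $p<q$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AH} D.~R.~Adams, L.~I.~Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AB} C.~D.~Aliprantis, O.~Burkinshaw, \emph{Positive Operators}, Springer, 2006.

\bibitem{Ch} A.~Y.~Chikalov, Traces of Besov and Lizorkin--Triebel spaces to thick subsets of $\R^n$, arXiv:2609.19520.

\bibitem{CJR} R.~Coifman, P.~W.~Jones, J.~L.~Rubio de Francia, Constructive decomposition of BMO functions and factorization of $A_p$ weights, \emph{Proc. Amer. Math. Soc.} 87 (1983), 675--676.

\bibitem{DFRS} M.~Drake, C.~Fefferman, K.~Ren, A.~Skorobogatova, Sobolev extension in a simple case, \emph{Adv. Nonlinear Stud.}

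\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FIL} C.~Fefferman, A.~Israel, G.~K.~Luli, Sobolev extension by linear operators, \emph{J. Amer. Math. Soc.} 27 (2014), 69--145.

\bibitem{L} J.~L.~Lewis, Uniformly fat sets, \emph{Trans. Amer. Math. Soc.} 308 (1988), 177--196.

\bibitem{R} V.~S.~Rychkov, Linear extension operators for restrictions of function spaces to irregular open sets, \emph{Studia Math.} 140 (2000), 141--162.

\bibitem{Sh} P.~Shvartsman, Sobolev $W^1_p$-spaces on closed subsets of $\R^n$, \emph{Adv. Math.} 220 (2009), 1842--1922.

\bibitem{T1} A.~I.~Tyulenev, Almost sharp descriptions of traces of Sobolev $W_p^1(\R^n)$-spaces to arbitrary compact subsets of $\R^n$. The case $p\in(1,n]$, arXiv:2109.07553.

\bibitem{T2} A.~I.~Tyulenev, Traces of Sobolev spaces to irregular subsets of metric measure spaces, \emph{Sb. Math.} 214 (2023).

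\bibitem{TV} A.~I.~Tyulenev, S.~K.~Vodop'yanov, Sobolev $W_p^1$-spaces on $d$-thick closed subsets of $\R^n$, arXiv:1606.06749.

\bibitem{W} H.~Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\bibitem{YYZ} D.~Yang, W.~Yuan, Y.~Zhao, Planar Sobolev extension and trace, arXiv:2612.16956.

\end{thebibliography}

\end{document}
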